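\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,enumitem}
\usepackage[margin=2cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\setlist[enumerate,1]{label=\upshape(\roman*),itemsep=0pt,topsep=3pt}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\sar}{\mathrm{ar}^{\star}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\ea}{\mathrm{ea}}
\newcommand{\va}{\mathrm{va}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\lt}[2]{\langle #1,#2\rangle}

\title{Linearity of star-anti-Ramsey numbers is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

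\begin{document}
\maketitle

\begin{abstract}
A star-colouring is an edge-colouring in which every colour class is a star. The star-anti-Ramsey number $\sar(n,H)$ is the largest number of colours in a star-colouring of $K_n$ with no rainbow copy of $H$. Lo, Markstr\"om, Mubayi, Staden, Stein and Weber asked which graphs $H$ have $\sar(n,H)=\Theta(n)$, and whether these are the graphs of edge arboricity two. We show that they are not, and that no algorithm can recognise them: the problem is $\Sigma^0_2$-complete. We also show that $\sar(n,H)/n$ can tend to infinity more slowly than any prescribed unbounded non-decreasing computable function.
\end{abstract}

\section{Introduction}

An edge-coloured graph is \emph{rainbow} if no two of its edges share a colour. Erd\H{o}s, Simonovits and S\'os~\cite{ESS} introduced the \emph{anti-Ramsey number} $\mathrm{ar}(n,H)$, the largest number of colours that can appear on $K_n$ without a rainbow copy of $H$. Lo, Markstr\"om, Mubayi, Staden, Stein and Weber~\cite{LMMSSW} posed the same question for \emph{star-colourings}, in which the edges of each colour form a star. They defined the \emph{star-anti-Ramsey number}
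$$
\sar(n,H):=\max\{s:\text{some star-colouring of $K_n$ with $s$ colours has no rainbow $H$}\}.
$$
If $H$ contains a cycle, then this number exists and is at least $n-1$, as is seen by giving the edge $ij$ the colour $\min\{i,j\}$. This paper is about the graphs for which that trivial bound has the right order of magnitude.

\subsection{Background}

The \emph{vertex arboricity} $\va(H)$ and the \emph{edge arboricity} $\ea(H)$ are the least numbers of forests needed to partition $V(H)$ (into induced forests) and $E(H)$, respectively. As explained in~\cite{LMMSSW}, work of Axenovich and Iverson~\cite{AI} determines $\sar(n,H)$ asymptotically when $\va(H)\ge3$, in which case it is quadratic. When $\va(H)=2$ it is at most $n^{2-\varepsilon}$ for some $\varepsilon=\varepsilon(H)>0$.

For the two classical extremal functions, it is easy to tell when the growth is linear. The extremal number $\ex(n,H)$ is $O(n)$ if $H$ is a forest, and is $\Omega(n^{1+1/(v(H)-1)})$ otherwise. The anti-Ramsey number is $O(n)$ exactly when $H$ has at most one cycle~\cite{SS}. For star-colourings, it is shown in~\cite{LMMSSW} that $\sar(n,H)$ is polynomially superlinear if $\ea(H)\ge3$, that it is linear if $H$ has a cycle and is the union of a star and a forest, and that $\sar(n,K_4)=2n-3$. This led to the following questions.

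\begin{problem}[{\cite[Problems 8.2 and 8.5]{LMMSSW}}]\label{pr:main}
Which graphs $H$ have $\sar(n,H)=\Theta(n)$? Does every graph with $\ea(H)=2$ have this property?
\end{problem}

\subsection{Results}

The second question has a short answer.

\begin{proposition}\label{pr:small}
There is a graph $H$ on $110$ vertices with $\ea(H)=2$ and $\sar(n,H)=\Omega(n^{3/2})$.
\end{proposition}

Our main result is that no condition that can be checked by an algorithm answers the first question.

\begin{theorem}\label{th:main}
From a Turing machine $\M$ one can compute a graph $H$ with $\ea(H)=2$ such that the following hold.
\begin{enumerate}
\item If $\M$ does not halt on the empty tape, then $\sar(n,H)=\Theta(n)$.
\item If it halts after exactly $T\ge1$ steps, then $\sar(n,H)=\Omega(n^{1+\varepsilon})$ for some $\varepsilon>0$, and $\sar(n,H)=O(n^{1+1/T})$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{co:main}
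No algorithm decides whether a given graph $H$ has $\sar(n,H)=\Theta(n)$, or whether it has $\sar(n,H)=n^{1+o(1)}$. Moreover, for every computable $g:\mathbb N\to\mathbb N$ there are a graph $H$ and $\varepsilon>0$ such that $\sar(n,H)$ is both $\Omega(n^{1+\varepsilon})$ and $O(n^{1+1/g(v(H))})$.
\end{corollary}

Applying Theorem~\ref{th:main} to a machine that searches for a contradiction in ZFC gives an explicit graph. If ZFC is consistent, then its star-anti-Ramsey number is linear, but ZFC cannot prove this.

We also locate the problem exactly in the arithmetical hierarchy. It turns out to be strictly harder than the halting problem.

\begin{theorem}\label{th:sigma}
The set of graphs $H$ with $\ea(H)=2$ and $\sar(n,H)=\Theta(n)$ is $\Sigma^0_2$-complete.
\end{theorem}

Our last result shows that, in contrast to extremal numbers, there is no gap above linear growth.

\begin{theorem}\label{th:slow}
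Let $f:\mathbb N\to\mathbb N$ be computable, non-decreasing and unbounded. There is a graph $H$ with $\ea(H)=2$ such that $\sar(n,H)/n\to\infty$ and $\sar(n,H)\le nf(n)$ for all large $n$.
\end{theorem}

Undecidability is known elsewhere in extremal combinatorics. Hatami and Norine~\cite{HN} proved it for linear inequalities between homomorphism densities, and Li and Liu~\cite{LL} for exact comparison of hypergraph Tur\'an densities. Those results concern exact constants in dense structures, whereas ours concern the order of growth in the sparsest range. Slowly growing superlinear extremal functions are familiar for forbidden $0$--$1$ matrices~\cite{FH}, where the classification of the linear patterns is open; see~\cite{GP}.

\subsection{Organisation and notation}

Section~\ref{sec:prelim} collects standard tools. Section~\ref{sec:lower} describes the colourings used for lower bounds and proves Proposition~\ref{pr:small}. In Section~\ref{sec:patterns} we show that a single forbidden graph can do the work of any finite family of forbidden patterns of a certain kind, and in Section~\ref{sec:comp} we encode computations by such families. The main results are deduced in Section~\ref{sec:proofs}, and Section~\ref{sec:conclude} contains open problems.

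We write $v(G)$ and $e(G)$ for the numbers of vertices and edges of $G$, and $u\to v$ for an arc with \emph{tail} $u$ and \emph{head} $v$. As in~\cite{LMMSSW}, we orient a star-coloured graph by directing each star away from its centre, making an arbitrary choice for stars with one edge. Then edges of the same colour have the same tail. A \emph{geodesic} is a shortest path.

\section{Preliminaries}\label{sec:prelim}

\subsection{Cycles and paths}

\begin{theorem}\label{th:known}
Let $c,d,g\ge2$ be integers.
\begin{enumerate}
\item {\rm(Bondy and Simonovits~\cite{BS})} $\ex(n,C_{2c})=O(n^{1+1/c})$.
\item {\rm(Erd\H{o}s~\cite{Erd})} There is $\varepsilon>0$ such that for all large $n$, some $n$-vertex bipartite graph of girth greater than $g$ has at least $n^{1+\varepsilon}$ edges.
\item {\rm(Erd\H{o}s and Sachs~\cite{ESa})} There is a $d$-regular bipartite graph of girth greater than $g$.
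\item {\rm(Reiman~\cite{Reiman})} There are $C_4$-free $n$-vertex bipartite graphs with $\Omega(n^{3/2})$ edges.
\end{enumerate}
\end{theorem}

The next lemma is needed only for Theorems~\ref{th:sigma} and~\ref{th:slow}. Put $D(m):=2(m+1)^{m+3}$.

\begin{lemma}\label{lm:incr}
Let $L$ be a bipartite graph with sides $A,B$ and minimum degree at least $D(m)$, and fix a tournament on $B$. Then $L$ has a path $b_0a_1b_1\dots a_mb_m$ with $b_{i-1}\to b_i$ for all $i\in[m]$.
\end{lemma}

\begin{proof}
Every tournament has a directed Hamilton path, by R\'edei's theorem. So for each $a\in A$ we can pick at least $d_L(a)/(2m+2)$ disjoint directed paths on $m+1$ vertices inside $N_L(a)$. This gives at least $(m+1)^{m+2}|B|$ paths, counted with multiplicity. Label $B$ at random with $0,\dots,m$, and keep the paths whose labels read $0,1,\dots,m$. For some labelling we keep at least $(m+1)|B|$ paths.

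Repeatedly delete a vertex of $B$ that lies on at most $m$ kept paths, together with these paths. Some paths survive. Each surviving vertex lies on at least $m+1$ of them, and these come from distinct vertices of $A$. Start at a surviving $b_0$ with label $0$. Given $b_{i-1}$, choose a surviving path through it that comes from a new vertex $a_i$, and let $b_i$ be the next vertex of that path.
\end{proof}

\subsection{Turing machines}

Our machines have a one-way infinite tape and take an input $k\ge1$, written in unary from the second cell onwards. We use the usual tableau of a computation (see e.g.~\cite{Sipser}), written out as a single sequence.

\begin{lemma}\label{lm:tm}
From a machine $\M$ one can compute a finite alphabet $\Gamma$, containing distinct letters $\mathsf{a,b,c,d,e,h}$, and a map $\phi:\Gamma^3\to\Gamma\setminus\{\mathsf{a,b,c,d,e}\}$ with the following properties. For $k\ge1$ and $N\ge k+4$, let $\tau=\tau_{k,N}$ be the sequence that begins with the $N$ letters $\mathsf{ab}\,\mathsf c^{k}\,\mathsf d^{N-k-3}\,\mathsf e$ and continues by
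$$
\tau(t+N):=\phi(\tau(t),\tau(t+1),\tau(t+2))\qquad(t\ge1).
$$
\begin{enumerate}
\item If $\tau_{k,N}(t)=\mathsf h$, then $\M$ halts on input $k$ within $t$ steps.
\item If $\M$ halts on input $k$, then for some $N$ the sequence $\tau_{k,N}$ is eventually equal to $\mathsf h$.
\end{enumerate}
\end{lemma}

\begin{proof}
The letters other than $\mathsf h$ describe either a separator or a cell, that is, a tape symbol with or without the head and its state. We let $\mathsf a$ and $\mathsf e$ be extra names for the separator, and $\mathsf{b,c,d}$ extra names for the initial contents of the first cell, an input cell and a blank cell. The map $\phi$ returns $\mathsf h$ if one of its arguments is $\mathsf h$ or carries a halting state. Otherwise it returns the next content of the middle cell under its ordinary name, where separators never change and a head that moves onto a separator vanishes.

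As long as the head is present and $\mathsf h$ has not appeared, $\tau$ lists the successive configurations of the first $N-2$ cells, each preceded by a separator. This gives (i), and shows that $\mathsf h$ appears for large $N$ if $\M$ halts. If $\tau(t)=\mathsf h$, then $\tau(t+N-1)=\tau(t+N)=\mathsf h$. Since $N-1$ and $N$ are coprime, (ii) follows.
\end{proof}

\section{Lower bounds: proof of Proposition~\ref{pr:small}}\label{sec:lower}

A \emph{board} is a bipartite graph $L$ with specified sides $A$ and $B$, together with a tournament on each side. It defines a star-colouring $\sG_L$ of the complete graph on $A\cup B$, which is a modified orientable colouring in the sense of~\cite[Section~3]{LMMSSW}. The edges of $L$ get distinct colours. We call all other edges \emph{plain}. A plain edge between the sides is directed from $A$ to $B$, and one inside a side is directed as in the tournament. Each plain edge gets a new colour that depends only on its tail, with different colours for different tails. Thus $\sG_L$ has at least $e(L)$ colours, and
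\begin{equation}\label{eq:one}
\text{in a rainbow subgraph of $\sG_L$, each vertex is the tail of at most one plain edge.}
\end{equation}

A \emph{link} from $u$ to $v$ consists of four new vertices, its \emph{middles}, each adjacent to $u$ and $v$. A \emph{double link} from $u$ to $(v,w)$ consists of a link from $u$ to $v$ and a link from each of its middles to $w$.

\begin{lemma}\label{lm:link}
Suppose that $L$ is $C_4$-free. In any rainbow subgraph of $\sG_L$ the following hold.
\begin{enumerate}
\item If there is a link from $u$ to $v$ and $v\in A$, then $u\in B$.
\item If there is a double link from $u$ to $(v,w)$, with $v\in B$ and $w\in A$, then $u\in A$.
\item Every subgraph with more edges than vertices has a vertex in $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $u$ and $v$ are linked and lie on the same side. By~\eqref{eq:one}, at least two middles are not the head of a plain edge from $u$ or $v$. Such a middle lies on the other side, as otherwise it would be the tail of two plain edges. If $u,v\in A$, then both of its edges belong to $L$, so $L$ contains $C_4$. This proves~(i). If $u\in B$ in~(ii), then some middle lies in $A$ and is linked to $w\in A$, contrary to~(i). Part~(iii) follows from~\eqref{eq:one}, since all edges inside $B$ are plain.
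\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:small}]
Take two disjoint copies of $K_{2,3}$, and add a link from each vertex of the first to each vertex of the second. The resulting graph $H$ has $110$ vertices and is $2$-degenerate, so $\ea(H)=2$. Let $L$ be as in Theorem~\ref{th:known}(iv), with arbitrary tournaments. In a rainbow copy of $H$ in $\sG_L$, each $K_{2,3}$ would have a vertex in $A$ by Lemma~\ref{lm:link}(iii), contrary to Lemma~\ref{lm:link}(i).
\end{proof}

\section{From patterns to a single graph}\label{sec:patterns}

A \emph{pattern} $Q$ consists of a forest $F$ without isolated vertices, a bipartition $(X,Y)$ of $F$, and a set of vertex-disjoint \emph{checks}. Each check is an arc or an undirected $4$-cycle on leaves of $F$ that lie in $Y$. We require that $F$ arises from a forest $F_0$ by attaching, for each vertex $v$ of a check, a new pendant path $vv^1v^2v^3v^4$ at some $v^4\in V(F_0)$. Let $G_Q$ be the undirected graph formed by $F$ and the checks.

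We say that $Q$ \emph{occurs on side} $S\in\{A,B\}$ of a board $L$ if $F$ embeds in $L$ so that $Y$ lies in $S$, each check arc is an arc of the tournament on $S$, and each check cycle is a directed cycle of this tournament, in either direction. For a family $\cQ$ of patterns, let $\ex(n,\cQ)$ be the largest value of $e(L)$ over all $n$-vertex boards in which no member of $\cQ$ occurs on side $B$.

\begin{theorem}\label{th:transfer}
Let $\cQ=\{Q_1,\dots,Q_r\}$ be a family of patterns, at least one of which has no check cycle. One can compute from $\cQ$ a graph $H$ with $\ea(H)=2$ such that the following hold.
\begin{enumerate}
\item If $L$ is a $C_4$-free $n$-vertex board in which no member of $\cQ$ occurs on either side, then $\sar(n,H)\ge e(L)$.
\item $\sar(n,H)=O(\ex(n,\cQ)+n)$.
\end{enumerate}
\end{theorem}

\subsection{Proof ideas}

The graph $H$ contains many gadgets for each pattern, and each gadget has two states. When it is switched on, the links of Section~\ref{sec:lower} fix the side of every vertex and~\eqref{eq:one} forces an occurrence of the pattern. When it is switched off, it can be embedded in any star-colouring with a large linear number of colours. We arrange that some gadget is on in every rainbow copy of $H$ in $\sG_L$, while for any given $t$ we are free to switch off all gadgets except those for $Q_t$.

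\subsection{The graph $H$}

A \emph{layering} of a graph is an assignment of a \emph{side} $0$ or $1$ to each vertex, and an ordered partition of the vertices into \emph{blocks}, such that:
\begin{enumerate}[label=(L\arabic*)]
\item each block induces a tree, every edge of which joins vertices of different sides;
\item each edge between two blocks joins vertices of the same side, and each vertex has at most one neighbour in earlier blocks;
\item in each block, the vertices that have a neighbour in a later block, called \emph{hooks}, all have the same side.
\end{enumerate}

\begin{lemma}\label{lm:layer}
For every pattern $Q$, the graph $G_Q$ has a layering.
\end{lemma}

\begin{proof}
Choose one vertex $x$ on each check cycle. Give side $0$ to the chosen vertices and to all vertices $v^2$, and side $1$ to the rest. The first blocks are the single vertices of $F_0$, ordered so that each has at most one earlier neighbour. Next come the ends of the check arcs, as single vertices. For each check cycle $xyx'y'$ with chosen vertex $x$, we then take $\{x'\}$ followed by $\{y,y',x,x^1,x^2,x^3\}$, whose hooks are $y$ and $y'$. The remaining sets $\{v^1,v^2,v^3\}$ come last.
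\end{proof}

Fix these layerings. We build $H$ in three stages.

\medskip\noindent\textbf{Gadgets.}
A \emph{gadget} for $Q$ with parameter $\sigma\in\{0,1\}$ is attached to four given vertices $p_{00},p_{01},p_{10},p_{11}$. Start with a new copy of $G_Q$. A vertex $v$ of $G_Q$ has \emph{type} $(i,j)$, where $i=\sigma$ if $v\in Y$ and $i=1-\sigma$ otherwise, and $j$ is the side of $v$ in the layering. For each $v$ of type $(i,j)$ that is neither the tail of a check arc nor on a check cycle, add a \emph{guard} $m_v$ of type $(i,1-j)$, adjacent to $v$ and to $p_{i,1-j}$. Finally, add a double link from every vertex of type $(i,j)$, guards included, to $(p_{1-i,1-j},p_{ij})$.

\medskip\noindent\textbf{Units.}
A \emph{unit} with parameter $\sigma$ is attached to one given vertex $\alpha$. Add a vertex $\beta$ and a link from $\beta$ to $\alpha$. Add two cycles that share only $\beta$, each of the form $\beta u_0z_1u_1\dots z_ru_r$. On each of these cycles, add a link from every $u_s$ to $\alpha$. For every $z_s$, add a vertex $z_s'$ and a link from $z_s'$ to $z_s$, and attach five gadgets for $Q_s$ with parameter $\sigma$ to
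$$
(p_{00},p_{01},p_{10},p_{11})=(\alpha,z_s,z_s',\beta).
$$

\noindent\textbf{The whole graph.}
Take $K_{2,3}$ with parts $\{x_1,x_2\}$ and $\{y_1,y_2,y_3\}$. Attach a unit with $\sigma=1$ to $x_1$, and a unit with $\sigma=0$ to each of the other four vertices. The result is $H$.

\subsection{Proof of Theorem~\ref{th:transfer}(i)}

Suppose that $\sG_L$ contains a rainbow $H$. We use Lemma~\ref{lm:link} repeatedly. Some vertex $\alpha$ of the $K_{2,3}$ lies in $A$. In its unit, $\beta$ and all the $u_s$ lie in $B$. The union of the two cycles has more edges than vertices, so some $z_s$ lies in $A$, and then $z_s'\in B$. Identify side $0$ with $A$ and side $1$ with $B$. In the five gadgets attached to this $z_s$, the vertex $p_{ij}$ lies on side $i$. The double links therefore put every vertex of type $(i,j)$ on side $i$.

By~\eqref{eq:one}, one of these five gadgets has no plain edge whose tail is one of the four vertices $p_{ij}$. Consider this gadget. Both edges joining a guard $m_v$ to $v$ and to $p_{i,1-j}$ lie inside one side, so they are plain. The second has tail $m_v$, so the first has tail $v$. The checks lie inside one side as well. The head of each check arc has a guard, so by~\eqref{eq:one} the arc is directed as prescribed. Also by~\eqref{eq:one}, each check cycle is a directed cycle.

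Now every vertex of $G_{Q_s}$ is the tail of a plain edge outside the forest $F$ of $Q_s$. Hence no edge of $F$ is plain, and $Q_s$ occurs in $L$. This is a contradiction.\qed

\subsection{Proof of Theorem~\ref{th:transfer}(ii)}

First we describe how to switch off all patterns but one.

\begin{lemma}\label{lm:unit}
Let $t\in[r]$. A unit has sides and blocks that satisfy {\rm(L1)--(L3)}, with first block $\{\alpha\}$ of side $0$, except that {\rm(L1)} is replaced by the following for the last ten blocks. Each of these \emph{final} blocks induces a copy of $G_{Q_t}$ with pendant trees attached, in which $Y$ has side $\sigma$ and all edges outside the checks join different sides. Tails of its check arcs and vertices of its check cycles have no neighbours in earlier blocks.
\end{lemma}

\begin{proof}
Give side $0$ to $\alpha$ and to both vertices $z_t$, and side $1$ to all other vertices of the two cycles. Give $z_s'$ the side opposite to $z_s$. Then $p_{ij}$ has side $i$ in the gadgets for $Q_t$, and side $j$ in the other gadgets. Give each vertex of type $(i,j)$ the same side as $p_{ij}$. For each link from $u$ to $v$, give the middles the side of $v$, which is opposite to that of $u$, and put them in the block of $u$.

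It remains to list the blocks without their middles. We begin with $\{\alpha\}$ and $\{\beta\}$. On each cycle, deleting $u_{t-1},z_t,u_t$ leaves a path through $\beta$, and we take its other vertices singly, moving away from $\beta$. Then we take $\{u_{t-1},z_t,u_t\}$, whose only hook is $z_t$. Next come the vertices $z_s'$, singly. For each gadget for $Q_s$ with $s\ne t$, we take the blocks of the layering of $G_{Q_s}$ and add each guard $m_v$ to the block of $v$. This is allowed because here $m_v$ and $v$ have different sides. In the ten gadgets for $Q_t$ they have the same side, and we take these guards singly. The ten copies of $G_{Q_t}$ come last.

Each middle, and each guard, has exactly one neighbour in an earlier block, and it has the same side. Middles are never hooks, and nor are the guards with $s\ne t$. The stated properties follow.
\end{proof}

We can now check that $\ea(H)=2$. Choose $t$ so that $Q_t$ has no check cycle, and put the blocks $\{x_2\}$ and $\{x_1,y_1,y_2,y_3\}$ before the remaining blocks of the five units. The edges inside blocks, other than the check arcs of final blocks, form a forest. Direct every other edge towards the earlier block or along its check arc. This orientation is acyclic with outdegrees at most one, so these edges also form a forest. As $H$ has a cycle, $\ea(H)=2$.

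Now let $\sG$ be any star-colouring of $K_n$, oriented as usual. Choose one edge of each colour and a random partition $A\cup B$ of the vertices, and keep the chosen edges that are directed from $A$ to $B$. For some partition, this gives a rainbow bipartite graph $L$ containing at least a quarter of the colours.

A \emph{frame} is a subgraph of $L$ without isolated vertices. We regard it as a board, using the orientation of $\sG$ inside $A$ and $B$. A frame $J$ \emph{points to} a vertex $v\notin V(J)$ if every vertex of $J$ on the same side as $v$ sends an arc to $v$, in a colour that does not appear in $J$. This property passes to frames contained in $J$. The next lemma is proved by dependent random choice (see~\cite{FS}).

\begin{lemma}\label{lm:point}
Let $F$ be a tree with a proper assignment of the sides $A,B$ to its vertices. There is a constant $C_F$ such that every frame $J$ with $e(J)\ge C_Fn$ contains
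\begin{enumerate}
\item a copy $F'$ of $F$ with the assigned sides, and
\item for each $S\in\{A,B\}$, a frame $J_S$ with at least $e(J)/C_F$ edges that is disjoint from $F'$ and points to every vertex of $V(F')\cap S$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $F$ has an edge and that $C_F$ is large. After losing at most half of the edges, we may assume that $J$ has minimum degree at least $C_F/2$. Let $m:=e(J)$ and $\pi(v):=d_J(v)/m$. Then $\pi$ is a probability measure on each side, and $\pi(v)\le n/m\le1/12$.

Call $v$ \emph{popular} if its in-neighbours on its own side have measure at least $1/8$. If $U$ is the set of unpopular vertices on one side, then counting the arcs inside $U$ gives
$$
\frac{\pi(U)}8\ge\frac12\Big(\pi(U)^2-\sum_{v\in U}\pi(v)^2\Big)\ge\frac{\pi(U)}2\Big(\pi(U)-\frac1{12}\Big),
$$
so $\pi(U)\le1/3$. Hence at least $m/3$ edges have two popular ends.

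Choose $a\in A$ and $b\in B$ independently according to $\pi$. Let $J_{ab}$ consist of the edges $a'b'$ of $J$ with $a\to a'$ and $b\to b'$, where $a'\in A$ and $b'\in B$. Its expected size is at least $m/192$. So, with $\gamma:=1/384$, we have $e(J_{ab})\ge\gamma m$ with probability at least $\gamma$. In that case, repeatedly delete from $J_{ab}$ a vertex $v$ whose current degree is less than $\gamma d_J(v)/4$. At least $\gamma m/2$ edges remain.

Independently, choose a homomorphism $\psi:F\to J$ as follows. Map one edge of $F$ to a uniformly random edge, respecting sides, and map each further vertex to a uniformly random neighbour of the image of its parent. By the previous paragraph,
$$
\mathbb P(\psi(F)\subseteq J_{ab})\ge\gamma(\gamma/4)^{e(F)}=:2c.
$$
The probability that $\psi$ is not injective is at most $2v(F)^2/C_F\le c$. So there is a copy $F'$ of $F$ that lies in $J_{ab}$ with probability at least $c$. This probability equals $\pi(A')\pi(B')$, where $S'$ is the set of vertices of $S$ that send arcs to all of $V(F')\cap S$.

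Thus at least $cm$ edges of $J$ meet $S'$. From these, remove the edges that meet $F'$ and those that share a colour with an arc from $S'$ to $V(F')\cap S$. We lose at most $2v(F)n$ edges, and what remains is $J_S$.
\end{proof}

We are ready to embed $H$. Let $m:=\ex(n,\cQ)+n$, let $C$ be large in terms of $\cQ$, and suppose that $e(L)\ge C^rm$. It suffices to find a rainbow $H$.

Put $L_1:=L$. If $L_t$ contains a frame with at least $C^{r-t}m$ edges in which $Q_t$ does not occur on side $B$, call this frame $L_{t+1}$. By the definition of $m$, there is no $L_{r+1}$. So for some $t\in[r]$, we have $e(L_t)\ge C^{r-t+1}m$ and
\begin{equation}\label{eq:rich}
\text{$Q_t$ occurs on side $B$ of every frame in $L_t$ with at least $C^{r-t}m$ edges.}
\end{equation}
Below we shrink $L_t$ a bounded number of times, each time by a constant factor or by $O(n)$ edges. Since $C$ is large, Lemma~\ref{lm:point} and~\eqref{eq:rich} apply throughout.

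Use Lemma~\ref{lm:point} to find a vertex $x_2\in B$ and a frame pointing to it. In that frame, use the lemma again to find a star with centre $x_1\in A$ and leaves $y_1,y_2,y_3\in B$. This embeds $K_{2,3}$, and for each of its five vertices we have a frame pointing to it.

We embed the units one after another. For the unit attached to $\alpha$, start with the frame pointing to $\alpha$ and delete all vertices used so far. Identify side $0$ with the side containing $\alpha$. By the choice of the parameters, side $\sigma$ is $B$.

Go through the remaining blocks of Lemma~\ref{lm:unit} in order, keeping a frame that avoids the used vertices and points to all hooks of this unit embedded so far. For a block that is not final, apply Lemma~\ref{lm:point} to its tree and pass to $J_S$, where $S$ is the side of its hooks, if it has any. For a final block, pass to a frame of minimum degree at least $v(H)$ and find an occurrence of $Q_t$ on side $B$ by~\eqref{eq:rich}. Add the pendant trees greedily and delete the vertices used.

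In the resulting copy of $H$, every edge belongs to $L$, is an arc to a hook of an earlier block, or lies in a check of a final block. Each vertex $u$ is the tail of at most one edge of the last two kinds. If $u\in B$, then $u$ is the tail of no edge of $L$. If $u\in A$ is the tail of such an edge, then this edge goes to a hook $v$. The edges of $L$ used at $u$ then lie in a frame pointing to $v$, so their colours differ from that of $uv$. Since $L$ is rainbow, edges with the same tail have different colours. Hence the copy is rainbow.\qed

\section{Encoding computations}\label{sec:comp}

Throughout this section, fix a machine $\M$, and let $\Gamma$ and $\phi$ be as in Lemma~\ref{lm:tm}.

\subsection{Proof ideas}

The orientations between the ends of short paths hanging from $x$ and from $y$ will spell a symbol for the pair $(x,y)$. Our patterns force the symbols seen from a fixed vertex, as one walks away from it, to follow a sequence $\tau_{k,N}$. A pattern of bounded size can compare positions that are $N$ apart, because the pairs at that distance carry the letter $\mathsf e$. (Je\.z and Okhotin~\cite{JO} also use addition of lengths to simulate computations, in the setting of unary grammars.) If the computation halts, then the requirements stop at a bounded distance and any graph of large girth can meet them. If it does not, then they propagate round a cycle and give one pair two different symbols.

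In the boards we construct, distant pairs are oriented by a linear order, and these can spell symbols by accident. Check cycles tell the two situations apart, since a linear order has no directed cycle.

\subsection{Tests}

A \emph{symbol} is a triple consisting of a \emph{letter} in $\Gamma$, a \emph{counter} in $\mathbb Z_3$ and a \emph{flag} in $\{0,1\}$. Identify the set $\Sigma$ of symbols with a subset of $\{6,9,12,\dots\}$. Put $W:=\max\Sigma$ and $\kappa:=3W$. A \emph{segment} is a path with $2\kappa$ edges.

Let $I:=\{0,\dots,5\}^2\cup\{(i,i):0\le i\le W\}$. A \emph{table} is a map $\theta:I\to\{\pm1\}$. For $s\in\Sigma$, let $w_s(e):=-1$ if $e\in\{2,4,2s\}$ and $w_s(e):=1$ otherwise. We say that $\theta$ \emph{spells} $s$ if there are signs $\mu_\delta\in\{\pm1\}$ with
$$
\theta(i,j)=\mu_{i-j}\,w_s(i+j)\qquad\text{for all }(i,j)\in I.
$$
The entries $\theta(i,i)$ show that a table spells at most one symbol.

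\begin{lemma}\label{lm:checker}
If $\theta$ spells a symbol, then there are $i<i'\le5$ and $j<j'\le5$ with $i+j\ge2$ and $\theta(i,j)=\theta(i',j')=-\theta(i,j')=-\theta(i',j)$.
\end{lemma}

\begin{proof}
We have $\theta(i,j)=\mu_{i-j}$ whenever $i-j$ is odd. If $\mu_{-1}=\mu_1$, then one of the choices $(i,i',j,j')=(1,2,1,2)$ and $(3,4,3,4)$ works, since $\theta(i,j)=\theta(i',j')$ equals $-\mu_0$ for the first and $\mu_0$ for the second. If $\mu_1=\mu_3$, then in the same way one of $(2,3,0,1)$ and $(4,5,2,3)$ works. Otherwise $\mu_{-1}=\mu_3=-\mu_1$, and $(2,4,1,3)$ works.
\end{proof}

An \emph{$i$-probe} at $x$ is a path with $2i+4$ edges starting at $x$. Its other end is its \emph{tip}. A \emph{$\theta$-test} on an ordered pair $(x,y)$ consists of the following for each $(i,j)\in I$, taken three times over: a new $i$-probe at $x$, a new $j$-probe at $y$, and a check arc between their tips. This arc leaves the probe at $x$ if $\theta(i,j)=1$, and enters it otherwise.

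If $\theta$ spells a symbol, then a \emph{certified $\theta$-test} has in addition three check cycles. Each joins the tips of a new $i$-probe and $i'$-probe at $x$ to the tips of a new $j$-probe and $j'$-probe at $y$, with $i,i',j,j'$ as in Lemma~\ref{lm:checker}. All probes of a test are disjoint apart from $x$ and $y$.

\begin{lemma}\label{lm:tables}
For every $q$ there is $\delta_0>10\kappa$ such that the following holds in every board of minimum degree at least $\delta_0$. One can assign tables $\theta_{xy}$ to the ordered pairs of distinct vertices of $B$, with $\theta_{yx}(i,j)=-\theta_{xy}(j,i)$, so that the $\theta_{xy}$-test occurs on $(x,y)$ with its new vertices outside any given set of $q$ vertices. If $\theta_{xy}$ spells a symbol, then the same is true of the certified test.
\end{lemma}

\begin{proof}
For each $0\le i\le W$, greedily choose large families of $i$-probes at $x$ and at $y$, all disjoint apart from $x$ and $y$. Apply the bipartite Ramsey theorem once for each $(i,j)\in I$. This leaves large subfamilies in which all arcs between tips of $i$-probes at $x$ and tips of $j$-probes at $y$ have the same direction. Let $\theta_{xy}(i,j)$ record this direction. A set of $q$ vertices meets at most $q$ of the probes outside $\{x,y\}$, and the test can be formed from the others. Its check cycles are directed by Lemma~\ref{lm:checker}.
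\end{proof}

\subsection{The rules}

Suppose that tables have been assigned to some pairs. The symbol of a pair $(u,v)$ is the one spelled by its table, if any. We write $\lt uv$ for its letter and $[u,v]$ for its counter, and a statement about the letter, counter or flag includes the assertion that the symbol exists. A path $b_0a_1b_1\dots a_mb_m$ is \emph{increasing} if $\theta_{b_{i-1}b_i}(0,0)=1$ for all $i\in[m]$.

Each rule below concerns the forest formed by the vertices and paths that it lists, which are pairwise disjoint. Here $xx'$ denotes a segment, and $yy'y''$ a path made of two segments that meet at $y'$.

\begin{enumerate}[label=(R\arabic*)]
\item Take a path of $t\in\{1,2,3\}$ segments from $x$ to $y$. Then $[x,y]=t$, and $\lt xy$ is the $t$-th letter of $\mathsf{abc}$.
\item Take $x$ and $yy'y''$. If $[x,y']=[x,y]+1$ and $\lt x{y'}\in\{\mathsf c,\mathsf d\}$, then $[x,y'']=[x,y']+1$ and the word $\lt x{y'}\lt x{y''}$ is one of $\mathsf{cc,cd,dd,de}$.
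\item Take $xx'$ and $yy'y''$. If $[x,y']=[x,y]+1=[x',y']+1$, then $(x',y'')$ has the same letter and counter as $(x,y')$.
\item Take $x$, $yy'y''$ and $z$. If $[x,y'']=[x,y']+1=[x,y]+2$, $[y,z]=[y',z]+1$, $\lt yz=\mathsf e$ and $\lt xy\ne\mathsf h$, then $[x,z]=[x,y]+[y,z]$ and $\lt xz=\phi(\lt xy,\lt x{y'},\lt x{y''})$.
\item Take a path from $x$ to $y$ whose length is even, at least $2\kappa$ and less than $4\kappa$. Then $(x,y)$ has no symbol with a letter other than $\mathsf a$.
\item Take a path of two segments from $x$ to $y$. If it is increasing, then $(x,y)$ has flag $1$.
\item Take $x$ and $yy'y''$. If this path is increasing, $[x,y']=[x,y]+1$ and $(x,y')$ has flag $1$, then $(x,y'')$ has flag $1$ and letter $\mathsf c$.
\end{enumerate}

We turn each violation of a rule into a pattern, in which the named vertices belong to $Y$. For a rule other than (R5), consider every assignment of tables to the pairs involved that makes the hypothesis true and the conclusion false. Attach the corresponding tests to the forest of the rule. Use certified tests for the pairs whose symbols appear in the hypothesis. Use ordinary tests for the pairs $(b_{i-1},b_i)$ of an increasing path, and for the one further pair in the conclusion. For (R5), attach to $(x,y)$ a certified $\theta$-test, for each $\theta$ spelling a symbol with a letter other than $\mathsf a$.

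Let $\cQ_1$ be the family of patterns from (R1)--(R5), and $\cQ_2$ the family from (R1)--(R7). Both are finite and computable from $\M$. The patterns from (R1) have no check cycles, so Theorem~\ref{th:transfer} applies to both families.

\subsection{Boards from computations}

Given a linear order $<$ on the vertices of a graph, call a path of even length \emph{monotone} if its first, third, fifth, \dots\ vertices form a monotone sequence.

\begin{lemma}\label{lm:sound}
Suppose that $\M$ halts on input $k$. There is $g$ such that the following holds for every bipartite graph $L$ of girth greater than $g$ and every linear order $<$ on $V(L)$. One can make $L$ into a board in which no member of $\cQ_1$ occurs on either side. If $L$ has no monotone path of $k+3$ segments, then no member of $\cQ_2$ occurs either.
\end{lemma}

\begin{proof}
By Lemma~\ref{lm:tm}(ii), there are $N$ and $\nu$ such that $\tau:=\tau_{k,N}$ satisfies $\tau(t)=\mathsf h$ for all $t>\nu-N$. Note that $\nu\ge2N$. Put $R:=(\nu+2)\kappa$ and $g:=8R$. Then every non-backtracking walk of length at most $4R$ is the unique geodesic between its ends.

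For $x,y$ on the same side, let $\ell(x,y)$ be half their distance. Call the pair \emph{aligned} if $\ell(x,y)=t\kappa$ with $t\in[\nu]$. In this case, let $\lambda(x,y)$ be the symbol with letter $\tau(t)$ and counter $t$, whose flag is $1$ exactly when the geodesic from $x$ to $y$ is monotone. Note that $\lambda(x,y)=\lambda(y,x)$.

We now orient each pair $u,v$ on the same side. If $\ell(u,v)>R$, direct it from the smaller vertex to the larger. Otherwise, let $P$ be the geodesic from $u$ to $v$, and define two signs.
\begin{itemize}
\item Let $\mu(u,v):=1$ if the vertex of $P$ just before its midpoint is smaller than the vertex just after it, and $\mu(u,v):=-1$ otherwise.
\item Suppose that $\ell(u,v)=t\kappa+4+e$, where $t\in[\nu]$ and $e$ is even with $0\le e\le2W$. Removing $e+4$ edges from each end of $P$ leaves a path whose ends $x,y$ are aligned. Let $\eta(u,v):=w_{\lambda(x,y)}(e)$. In all other cases let $\eta(u,v):=1$.
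\end{itemize}
Set $u\to v$ if and only if $\mu(u,v)\eta(u,v)=1$. This defines a tournament on each side, since $\mu$ is antisymmetric and $\eta$ is symmetric.

\begin{claim}\label{cl:read}
Suppose that a $\theta$-test occurs on a pair $(x,y)$, on either side.
\begin{enumerate}
\item If $(x,y)$ is aligned, then $\theta$ spells $\lambda(x,y)$.
\item If the test is certified, then $(x,y)$ is aligned.
\item If $\ell(x,y)=1$ and $\theta(0,0)=1$, then $x<y$.
\end{enumerate}
\end{claim}

\begin{proof}[Proof of claim]
Suppose for now that $\ell(x,y)\le R+14$. Call a probe \emph{generic} if its first edge is not on the geodesic from $x$ to $y$. At most one probe at $x$ and one at $y$ fail to be generic. So for each $(i,j)\in I$, one of the three check arcs joins the tip $u$ of a generic $i$-probe at $x$ to the tip $v$ of a generic $j$-probe at $y$. For any such tips, the geodesic from $u$ to $v$ passes through $x$ and $y$, and
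\begin{equation}\label{eq:generic}
\ell(u,v)=\ell(x,y)+4+i+j.
\end{equation}
If $|i-j|<\ell(x,y)$, then its midpoint is the interior vertex of the geodesic from $x$ to $y$ at distance $\ell(x,y)+j-i$ from $x$. So, when $\ell(u,v)\le R$, the sign $\mu(u,v)$ depends only on $i-j$.

In (i), we have $\ell(u,v)\le R$ and $\eta(u,v)=w_{\lambda(x,y)}(i+j)$. Indeed, for $i=j$ this is the definition of $\eta$, and for $i\ne j$ we have $i+j\le10$, where all the functions $w_s$ agree. So $\theta$ spells $\lambda(x,y)$. In (iii), for $i=j=0$ we have $\eta(u,v)=1$, and $\mu(u,v)=1$ only if $x<y$.

For (ii), each of the three check cycles is directed, so it has an arc that does not follow the order $<$. The ends $u,v$ of this arc have $\ell(u,v)\le R$. The probes involved have at most $14$ edges, so $\ell(x,y)\le R+14$, as supposed above. One of the three cycles uses only generic probes, so~\eqref{eq:generic} and Lemma~\ref{lm:checker} give $\ell(x,y)+6\le R$.

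Let $\eta_i$ be the value of $\eta$ on a generic check arc for the entry $(i,i)$. It is defined when $\ell(x,y)+4+2i\le R$, and then $\theta(i,i)=\mu(x,y)\eta_i$. As $\theta$ spells a symbol, $\theta(0,0)\ne\theta(1,1)$. So $\eta_0$ or $\eta_1$ equals $-1$, which forces $\ell(x,y)\le\nu\kappa+2W$. Hence $\eta_0,\dots,\eta_5$ are all defined, and
$$
(\eta_0,\dots,\eta_5)=\pm(1,-1,-1,1,1,1).
$$
Now $\eta(u,v)=-1$ is possible only if $\ell(u,v)-4=t\kappa+e$ with $t\in[\nu]$ and $e\in\{2,4\}\cup\{2s:s\in\Sigma\}$. Two such numbers differ by $2$ only if they are $t\kappa+2$ and $t\kappa+4$. So three consecutive $\eta_i$ cannot all be $-1$. It follows that $\eta_1=\eta_2=-1$, and that $\ell(x,y)=t\kappa$ for some $t\in[\nu]$.
\end{proof}

Suppose that one of our patterns occurs. By Claim~\ref{cl:read}, every pair with a certified test is aligned and its table spells its value of $\lambda$. Any path that the rule assumes to be increasing is increasing with respect to $<$. For (R5), the pair $(x,y)$ must have $\ell(x,y)=\kappa$, so its letter is $\mathsf a$, a contradiction. For the other rules, we show that the further pair in the conclusion is aligned and that its value of $\lambda$ satisfies the conclusion. This contradicts Claim~\ref{cl:read}(i).

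For (R1) and (R6) this is immediate. For the remaining rules we use the following observation. Suppose that $(x,y)$ and $(x,y')$ are aligned, that $yy'$ is a segment and that $[x,y']=[x,y]+1$. The difference $\ell(x,y')-\ell(x,y)$ lies in $\{-\kappa,0,\kappa\}$, so it equals $\kappa$. Hence the geodesic from $x$ to $y'$ ends with the segment $yy'$. In each of (R2), (R3), (R4) and (R7), write $\ell(x,y)=t\kappa$. Then $\ell(x,y')=(t+1)\kappa$ and $\ell(x,y'')=(t+2)\kappa$.

In (R2), we have $3\le t+1<N$, and the conclusion follows from the form of the first $N$ letters of $\tau$.

In (R3), the observation also shows that the geodesic from $x$ to $y'$ begins with $xx'$. So the geodesic from $x'$ to $y'$ is a final part of it, with $\ell(x',y')=t\kappa$. Continuing along $y'y''$ does not backtrack, so $\ell(x',y'')=(t+1)\kappa=\ell(x,y')$.

In (R4), we have $\ell(y,z)=N\kappa$, since $\mathsf e$ appears only in position $N$. By the observation, the geodesic from $y$ to $z$ begins with $yy'$. So following the geodesics from $x$ to $y$ and from $y$ to $z$ does not backtrack, and $\ell(x,z)=(t+N)\kappa$. As $\tau(t)\ne\mathsf h$, we have $t+N\le\nu$. The conclusion is the recurrence for $\tau$.

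In (R7), the geodesic from $x$ to $y'$ is monotone and ends with the increasing segment $yy'$. So the geodesic from $x$ to $y''$ is monotone too. By the extra assumption on $L$, we have $3\le t+2\le k+2$. Hence $(x,y'')$ is aligned, with flag $1$ and letter $\mathsf c$.
\end{proof}

\subsection{Computations from boards}

Let $q$ be the largest number of vertices of a pattern in $\cQ_2$, and let $\delta_0$ be given by Lemma~\ref{lm:tables}.

\begin{lemma}\label{lm:complete}
Let $L$ be a board of minimum degree at least $\delta_0$ in which no member of $\cQ_1$ occurs on side $B$, and assign tables as in Lemma~\ref{lm:tables}. Let $P$ be a path in $L$ that starts in $B$, and whose last vertex $w$ has a neighbour $u$ on $P$ at distance at least $10\kappa$ from $w$ along $P$. Then $\M$ halts on some input $k$ within $\lfloor e(P)/2\kappa\rfloor$ steps.

If moreover no member of $\cQ_2$ occurs on side $B$, and $P$ starts with an increasing path of $m$ segments, then we may take $k\ge m-2$.
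\end{lemma}

\begin{proof}
Rules (R1)--(R5) hold for every copy of their forests in $L$ with the named vertices in $B$. Indeed, given a violation, Lemma~\ref{lm:tables} lets us attach the tests one after another and obtain an occurrence of a pattern. In the second part of the lemma, the same applies to (R6) and (R7).

Let $p:=\lfloor e(P)/2\kappa\rfloor\ge5$, and for $0\le i\le p$ let $v_i$ be the vertex at distance $2\kappa i$ from the start of $P$. Say that $(k,N)$ is \emph{correct up to} $t\le p$ if
$$
\lt{v_i}{v_{i+t'}}=\tau_{k,N}(t')\quad\text{and}\quad[v_i,v_{i+t'}]=t'\qquad\text{whenever }1\le t'\le t\text{ and }0\le i\le p-t'.
$$
By (R1), every $(k,N)$ is correct up to $3$. Choose $(k,N)$ correct up to $t$ with $t$ as large as possible, and write $\tau:=\tau_{k,N}$. We claim that $\mathsf h$ appears among $\tau(1),\dots,\tau(t)$. Suppose not.

\medskip\noindent\textbf{Case 1: $t<p$.}
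If $t<N$, apply (R2) with $x=v_0$ and $(y,y',y'')=(v_{t-1},v_t,v_{t+1})$. After changing $(k,N)$ if necessary, without changing the first $t$ letters of $\tau$, the pair $(v_0,v_{t+1})$ has letter $\tau(t+1)$ and counter $t+1$. If $t\ge N$, the same follows from (R4) with $x=v_0$, $z=v_{t+1}$ and $(y,y',y'')=(v_{t+1-N},v_{t+2-N},v_{t+3-N})$.

Now apply (R3) for $i=0,1,\dots,p-t-2$ in turn, with $(x,x')=(v_i,v_{i+1})$ and $(y,y',y'')=(v_{i+t},v_{i+t+1},v_{i+t+2})$. It shows that $(v_{i+1},v_{i+t+2})$ has the same letter and counter as $(v_i,v_{i+t+1})$. So $(k,N)$ is correct up to $t+1$, a contradiction.

\medskip\noindent\textbf{Case 2: $t=p$.}
Let $v_i$ be the first of $v_0,\dots,v_p$ that is not before $u$ on $P$. Go from $v_i$ back along $P$ to $u$, take the edge $uw$, and go back along $P$ to $v_p$. This path has even length less than $4\kappa$. If its length is less than $2\kappa$, continue to $v_{p-1}$. We obtain a path as in (R5) from $v_i$ to some $v_j$, where $j-i\ge2$. But $\lt{v_i}{v_j}=\tau(j-i)\ne\mathsf a$, a contradiction.

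\medskip
This proves the claim, and the first assertion follows from Lemma~\ref{lm:tm}(i). Note that $t>N$, as $\mathsf h$ is not among the first $N$ letters.

For the second assertion, we may assume that $m\ge3$. By (R6), the pair $(v_0,v_2)$ has flag $1$. Applying (R7) repeatedly with $x=v_0$ shows that $(v_0,v_{t'})$ has flag $1$ and letter $\mathsf c$ for $3\le t'\le\min\{m,t\}$. Since $k+3<t$ and $\tau(k+3)=\mathsf d$, we get $m\le k+2$.
\end{proof}

\section{Growth rates: proofs of Theorems~\ref{th:main}, \ref{th:sigma} and~\ref{th:slow}}\label{sec:proofs}

We use two simple facts. First, deleting at most $\delta n$ edges from an $n$-vertex graph leaves, apart from isolated vertices, a graph of minimum degree at least $\delta$. Second, in a board of minimum degree at least $\delta_0$, any path starting in $B$ extends at its other end to a path $P$ as in Lemma~\ref{lm:complete}. Indeed, when the path cannot be extended further, it contains all neighbours of its last vertex, and there are more than $10\kappa$ of these.

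\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $\M'$ be a machine that erases its input, idles for six steps and then runs $\M$. Let $H$ be given by Theorem~\ref{th:transfer} for the family $\cQ_1$ of $\M'$.

If $\M$ does not halt, then $\M'$ halts on no input. By Lemma~\ref{lm:complete}, we have $\ex(n,\cQ_1)\le\delta_0n$. So $\sar(n,H)=O(n)$ by Theorem~\ref{th:transfer}(ii). Also $\sar(n,H)\ge n-1$, since $H$ has a cycle.

Suppose that $\M$ halts after exactly $T$ steps. The lower bound follows from Theorem~\ref{th:known}(ii), Lemma~\ref{lm:sound} and Theorem~\ref{th:transfer}(i). For the upper bound, note that $\M'$ takes at least $T':=T+6$ steps on every input. A board of minimum degree at least $\delta_0$ with no member of $\cQ_1$ on side $B$ therefore has no cycle of length $2\kappa T'$. Otherwise Lemma~\ref{lm:complete}, applied to this cycle minus an edge, would show that $\M'$ halts within $T'-1$ steps. So
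$$
\ex(n,\cQ_1)\le\delta_0n+\ex(n,C_{2\kappa T'})=O(n^{1+1/T})
$$
by Theorem~\ref{th:known}(i), and we finish with Theorem~\ref{th:transfer}(ii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:main}]
An algorithm for either question would solve the halting problem. If the last assertion failed for $g$, then every halting machine would halt in fewer than $g(v(H))$ steps, where $H$ is its graph from Theorem~\ref{th:main}. This would also solve the halting problem.
\end{proof}

The two remaining theorems follow from the next lemma.

\begin{lemma}\label{lm:second}
Let $\M$ be a machine, and let $H$ be given by Theorem~\ref{th:transfer} for its family $\cQ_2$.
\begin{enumerate}
\item If $\M$ halts on infinitely many inputs, then $\sar(n,H)/n\to\infty$.
\item There is $C=C(\M)$ such that the following holds for all $n$ and $k_0\ge0$. If $\M$ does not halt within $n$ steps on any input $k>k_0$, then $\sar(n,H)\le Cn\,D((k_0+3)\kappa)$.
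\end{enumerate}
\end{lemma}

\begin{proof}
For (i), fix $d\ge2$ and an input $k\ge d^2$ on which $\M$ halts, and let $g$ be given by Lemma~\ref{lm:sound}. For large $n$, take disjoint copies of the graph in Theorem~\ref{th:known}(iii) and some isolated vertices. This gives an $n$-vertex bipartite graph $L$ with girth greater than $g$, maximum degree $d$ and at least $dn/4$ edges. Greedily label the vertices with $1,\dots,d^2$ so that vertices at distance two get different labels, and let $<$ be a linear order in which smaller labels come first. A monotone path then has fewer than $2d^2$ edges, so it cannot consist of $k+3$ segments. By Lemma~\ref{lm:sound} and Theorem~\ref{th:transfer}(i), we have $\sar(n,H)\ge dn/4$.

For (ii), put $\delta:=\max\{\delta_0,D((k_0+3)\kappa)\}$. If $\ex(n,\cQ_2)>\delta n$, then there is a board on at most $n$ vertices, of minimum degree at least $\delta$, with no member of $\cQ_2$ on side $B$. Assign tables as in Lemma~\ref{lm:tables}. The entries $\theta_{xy}(0,0)$ define a tournament on $B$, so Lemma~\ref{lm:incr} gives an increasing path of $k_0+3$ segments. Extend it to a path $P$ as in Lemma~\ref{lm:complete}. That lemma shows that $\M$ halts within $n$ steps on some input $k\ge k_0+1$, a contradiction. So $\ex(n,\cQ_2)\le\delta n$, and we apply Theorem~\ref{th:transfer}(ii).
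\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:sigma}]
When $\ea(H)=2$, the number $\sar(n,H)$ is computable and at least $n-1$. So linearity is the $\Sigma^0_2$ statement that there is $C$ with $\sar(n,H)\le Cn$ for all $n$. By Lemma~\ref{lm:second}, from $\M$ we can compute a graph of edge arboricity two whose star-anti-Ramsey number is linear if and only if $\M$ halts on finitely many inputs. The set of such machines is $\Sigma^0_2$-complete; see~\cite[Chapter~IV]{Soare}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:slow}]
Let $g(k)$ be the least $n$ with $f(n)\ge kD(k^2)$. This function is computable and tends to infinity. Let $\M$ be a machine that halts on every input $k$, but only after at least $g(k)$ steps, and let $H$ be as in Lemma~\ref{lm:second}. Then $\sar(n,H)/n\to\infty$. For large $n$, let $k_0$ be the largest integer with $g(k_0)\le n$. As $k_0\to\infty$ with $n$, Lemma~\ref{lm:second}(ii) gives, for all large $n$,
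$$
\sar(n,H)\le Cn\,D((k_0+3)\kappa)\le nk_0D(k_0^2)\le nf(n).\qedhere
$$
\end{proof}

\section{Concluding remarks and open problems}\label{sec:conclude}

Our graphs are very large, and the results say nothing about particular small graphs. For instance, the question from~\cite{LMMSSW} of whether the three-dimensional cube has linear star-anti-Ramsey number is not settled here. Our graphs also have vertices of very large degree, so a characterisation may still be possible in restricted classes.

\begin{problem}
For fixed $\Delta$, is it decidable whether a graph of maximum degree at most $\Delta$ has linear star-anti-Ramsey number? What about planar graphs?
\end{problem}

The boards in Lemma~\ref{lm:sound} rely on tournaments that are not transitive, so the method does not apply to ordered structures as it stands.

\begin{problem}
Is it decidable whether a finite family of forbidden $0$--$1$ matrices has a linear extremal function?
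\end{problem}

\begin{thebibliography}{99}

\bibitem{AI} M.~Axenovich and P.~Iverson. Edge-colorings avoiding rainbow and monochromatic subgraphs. \emph{Discrete Math.}, 308:4710--4723, 2008.

\bibitem{BS} J.~A. Bondy and M.~Simonovits. Cycles of even length in graphs. \emph{J. Combin. Theory Ser. B}, 16:97--105, 1974.

\bibitem{Erd} P.~Erd\H{o}s. Graph theory and probability. \emph{Canad. J. Math.}, 11:34--38, 1959.

\bibitem{ESa} P.~Erd\H{o}s and H.~Sachs. Regul\"are Graphen gegebener Taillenweite mit minimaler Knotenzahl. \emph{Wiss. Z. Martin-Luther-Univ. Halle-Wittenberg Math.-Natur. Reihe}, 12:251--257, 1963.

\bibitem{ESS} P.~Erd\H{o}s, M.~Simonovits and V.~T. S\'os. Anti-Ramsey theorems. In \emph{Infinite and Finite Sets}, Colloq. Math. Soc. J\'anos Bolyai 10, pages 633--643. North-Holland, 1975.

\bibitem{FS} J.~Fox and B.~Sudakov. Dependent random choice. \emph{Random Structures Algorithms}, 38:68--99, 2011.

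\bibitem{FH} Z.~F\"uredi and P.~Hajnal. Davenport--Schinzel theory of matrices. \emph{Discrete Math.}, 103:233--251, 1992.

\bibitem{GP} J.~Geneson and S.~Pettie. Classification of forbidden 0--1 patterns by their extremal function. arXiv:2611.23333, 2026.

\bibitem{HN} H.~Hatami and S.~Norine. Undecidability of linear inequalities in graph homomorphism densities. \emph{J. Amer. Math. Soc.}, 24:547--565, 2011.

\bibitem{JO} A.~Je\.z and A.~Okhotin. Conjunctive grammars over a unary alphabet: undecidability and unbounded growth. \emph{Theory Comput. Syst.}, 46:27--58, 2010.

\bibitem{LL} H.~Li and X.~Liu. Turing universality, computability, and incompleteness in hypergraph Tur\'an theory. arXiv:2609.04295, 2026.

\bibitem{LMMSSW} A.~Lo, K.~Markstr\"om, D.~Mubayi, K.~Staden, M.~Stein and L.~Weber. Rainbow subgraphs of star-coloured graphs. arXiv:2511.12505, 2025.

\bibitem{Reiman} I.~Reiman. \"Uber ein Problem von K.~Zarankiewicz. \emph{Acta Math. Acad. Sci. Hungar.}, 9:269--273, 1958.

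\bibitem{SS} I.~Schiermeyer and R.~Sot\'ak. Rainbow numbers for graphs containing small cycles. \emph{Graphs Combin.}, 31:1985--1991, 2015.

\bibitem{Sipser} M.~Sipser. \emph{Introduction to the Theory of Computation}. Cengage, third edition, 2013.

\bibitem{Soare} R.~I. Soare. \emph{Recursively Enumerable Sets and Degrees}. Springer, 1987.

\end{thebibliography}

\end{document}
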